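\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\conv}{conv}

\title[A sharp Zariski theorem]{A sharp Zariski theorem for principal $A$-determinants and hypergeometric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that adding characters to a collection $A$, within its Newton polytope, induces a surjection between the fundamental groups of the complements of the principal determinants if and only if no face lattice changes. For very general parameters, the same condition characterizes invariance of the $A$-hypergeometric monodromy group. This answers a question of Forsg{\aa}rd and Matusevich.
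\end{abstract}

\maketitle

\section{Introduction}

This article is about the dependence of $A$-hypergeometric monodromy on the collection of characters $A$. The system $H_A(\beta)$ of Gel'fand, Kapranov and Zelevinsky \cite{GKZ89} is determined by a finite collection $A\subset\Z^{1+n}$ and a parameter $\beta\in\C^{1+n}$. Its solutions form a local system on $U_A=\C^A\setminus V_A$, where $V_A$ is the zero set of the principal $A$-determinant. The group $\pi_1(U_A)$ is hard to compute, and methods for finding the monodromy, such as that of Beukers \cite{Beu16}, work best for small collections. One would therefore like to know exactly which characters can be discarded.

Let $A\subset B$ be collections with the same Newton polytope $N$. Then $\C^A$ is a coordinate subspace of $\C^B$ with $U_A=U_B\cap\C^A$, and for $x\in U_A$ there is a canonical morphism
\[
\eta\colon\pi_1(U_A,x)\to\pi_1(U_B,(x,0)).
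\]
Typically $\C^A$ is far from transverse to $V_B$, so the classical theorems of Zariski--Lefschetz type do not apply. For a face $\Gamma$ of $N$, let $\Gamma^\circ$ be its relative interior, and let $\Z_{A\cap\Gamma}$ be the \emph{face lattice} generated by $A\cap\Gamma$. Forsg{\aa}rd and Matusevich \cite{FM20} introduced the \emph{face saturation}
\[
A^s=\bigcup_{\Gamma}\;\Gamma^\circ\cap\Z_{A\cap\Gamma}.
\]
Thus $B\subset A^s$ if and only if $A$ and $B$ have the same face lattices. Building on work of Bessis \cite{Bes01}, they proved that $\eta$ is surjective for $B=A^s$, provided that $A$ contains an interior point of $N$. The case $n=1$ was also treated by Esterov and Lang \cite{EL21}, by tropical methods.

The hypothesis of an interior point excludes all vertex sets of polytopes, and all Cayley collections, which encode systems of equations. Without it, \cite[\S4]{FM20} reaches $A^s$ when $n\le2$. In higher dimension it reaches a smaller \emph{partial face saturation} $A^p$, in which a face is filled in only if it lies in a face with a relative interior point in $A$. The authors ask whether $A^p$ can always be replaced by $A^s$, and they exhibit a three-dimensional collection on which their method fails \cite[Ex.~4.6]{FM20}. Our first result removes the hypothesis and shows that one can never go beyond $A^s$.

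\begin{theorem}\label{thm:pi1}
Let $A\subset B$ be collections with the same Newton polytope. The following are equivalent.
\begin{enumerate}
\item $B\subset A^s$.
\item The morphism $\eta\colon\pi_1(U_A,x)\to\pi_1(U_B,(x,0))$ is surjective.
\item The morphism $H_1(U_A,\Z)\to H_1(U_B,\Z)$ is surjective.
\end{enumerate}
\end{theorem}

An interior character provides a pencil of lines that avoids the discriminants of all proper faces, and this drives the proof in \cite{FM20}. In general these discriminants cannot be avoided. We treat them one at a time, from large faces to small ones, using families of discs that are weighted according to the position of the new character. The mechanism is a positivity of normal directions, in the spirit of Nori's weak Lefschetz theorem \cite{Nor83}. The morphism $\eta$ need not be injective (Example~\ref{ex:kernel}), and we do not determine its kernel.

We turn to the monodromy group $\Mon_x(A,\beta)$ of $H_A(\beta)$. Let $\N_A$ be the monoid generated by $A$.

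\begin{theorem}\label{thm:mon}
Let $A\subset B$ have the same Newton polytope, and assume that $A$ generates $\Z^{1+n}$. Let $\beta$ lie outside the Zariski closure of\/ $\N_B\setminus\N_A$, as every nonresonant parameter does. Then restriction to $\C^A$ identifies the solution spaces of $H_B(\beta)$ and $H_A(\beta)$, so that
\[
\Mon_x(A,\beta)\subset\Mon_{(x,0)}(B,\beta).
\]
\begin{enumerate}
\item If $B\subset A^s$, then the two groups are equal.
\item If $B\not\subset A^s$, then the inclusion is strict for all $\beta$ outside a countable union of proper analytic subsets of\/ $\C^{1+n}$.
\end{enumerate}
\end{theorem}

For nonresonant $\beta$ and $B=A^s$, part (1) is \cite[Thm.~1.2]{FM20} when $A$ has an interior point. (Theorem~5.8 of \cite{FM20} is printed without that hypothesis, but the induction that proves it only reaches $A^p$.) The Zariski closure of $\N_B\setminus\N_A$ is a finite union of proper affine subspaces, so most resonant parameters are covered too.

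\subsection*{Outline.}
Section~\ref{sec:prelim} collects facts on principal $A$-determinants, and Section~\ref{sec:groups} develops the topological tools. Theorem~\ref{thm:pi1} is proved in Section~\ref{sec:sat}, and Theorem~\ref{thm:mon} in Section~\ref{sec:mon}. In Section~\ref{sec:systems} we deduce a Zariski theorem for the $A$-discriminant itself, with no condition on the lattices of proper faces.

\section{Preliminaries}\label{sec:prelim}

Our notation is close to that of \cite[Ch.~10]{GKZ94} and \cite{FM20}. A \emph{collection} is a finite set $A\subset\Z^{1+n}$ on which the first coordinate, denoted $h$, equals one, and whose Newton polytope $N=\conv(A)$ has dimension $n$. Faces are nonempty unless stated otherwise, and $N$ is a face. We write $\Gamma_\C$ for the complex linear span of a face $\Gamma$. Constructions for $A$ are also applied to $A\cap\Gamma$, always relative to the lattice that it generates.

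We regard $\C^A$ as the space of polynomials $f=\sum_{\alpha\in A}y_\alpha z^\alpha$ on the torus $T=(\C^*)^{1+n}$. For $\sigma\subset A$, let $f_\sigma$ be the sum of the terms with $\alpha\in\sigma$. The logarithmic gradient of $f$ is
\[
\theta f(z)=(\theta_0f,\dots,\theta_nf)(z)=\sum_{\alpha\in A}y_\alpha z^\alpha\,\alpha\in\C^{1+n}.
\]
Note that $h(\theta f)=f$. Put $\|z\|_A=\max_{\alpha\in A}|z^\alpha|$.

Let $X_A$ be the projective toric variety of $A$. The $A$-resultant $R_A$ is the irreducible polynomial that vanishes when $1+n$ elements of $\C^A$ have a common zero on $X_A$. Its degree is $1+n$ times the lattice volume of $N$ relative to $\Z_A$. The \emph{principal $A$-determinant} is $E_A(f)=R_A(\theta_0f,\dots,\theta_nf)$. The function $\|\theta f(z)\|/\|z\|_A$ extends continuously to $X_A$, and hence
\begin{equation}\label{eq:criterion}
f\in U_A\quad\Longleftrightarrow\quad\inf_{z\in T}\frac{\|\theta f(z)\|}{\|z\|_A}>0.
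\end{equation}

Let $\nabla_A$ be the closure of the set of $f$ for which $\theta f$ has a zero in $T$. It is irreducible. If it is a hypersurface, then $A$ is \emph{nondefective}, and $D_A$ denotes its irreducible equation. Otherwise $D_A=1$. By \cite[Ch.~10, Thm.~1.2]{GKZ94}, up to a nonzero constant,
\begin{equation}\label{eq:factor}
E_A=\prod_\Gamma D_{A\cap\Gamma}^{\,m(A,\Gamma)}.
\end{equation}
Here $m(A,\Gamma)\ge1$ is the product of the index $[\Z_A\cap\Gamma_\C:\Z_{A\cap\Gamma}]$ and the subdiagram volume of the image of $\N_A$ in $\Z_A/(\Z_A\cap\Gamma_\C)$, and $m(A,N)=1$. We call a face $\Gamma$ nondefective if $A\cap\Gamma$ is. The irreducible components of $V_A$ are the hypersurfaces
\[
Z_\Gamma=\nabla_{A\cap\Gamma}\times\C^{A\setminus\Gamma},\qquad\Gamma\text{ nondefective}.
\]

We recall some consequences of projective duality \cite[Ch.~1]{GKZ94}. Let $\Gamma$ be nondefective, and let $O_\Gamma$ be the open orbit of $X_{A\cap\Gamma}$. A general $f\in\nabla_{A\cap\Gamma}$ has exactly one singular point $p\in O_\Gamma$. It is a nondegenerate quadratic point, and the gradient of $D_{A\cap\Gamma}$ at $f$ is a vector of homogeneous coordinates of $p$. These coordinates are all nonzero, so
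\begin{equation}\label{eq:allvars}
D_{A\cap\Gamma}\text{ involves every variable }y_\alpha\text{ with }\alpha\in A\cap\Gamma.
\end{equation}
In particular $D_{A\cap\Gamma}$ does not divide the principal determinant of any proper face of $\Gamma$. So, for general $f\in\nabla_{A\cap\Gamma}$, the point $p$ is the only zero of $\|\theta f(z)\|/\|z\|_{A\cap\Gamma}$ on all of $X_{A\cap\Gamma}$. We call an $f$ with all these properties \emph{nodal}. If $\Gamma$ is a vertex, then $f=0$ is nodal and $O_\Gamma=\{p\}$.

Conversely, if some $f\in\C^{A\cap\Gamma}$ has an isolated singular point in $O_\Gamma$, then $\Gamma$ is nondefective. Indeed, the pairs consisting of a polynomial and a singular point form an irreducible variety of dimension $|A\cap\Gamma|-1$, and its projection to $\C^{A\cap\Gamma}$ is then generically finite.

\begin{lemma}\label{lem:restrict}
Let $A\subset B$ have the same Newton polytope.
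\begin{enumerate}
\item Up to a nonzero constant, $E_B|_{\C^A}=E_A^{[\Z_B:\Z_A]}$.
\item If $A\cap\Gamma$ is nondefective, then so is $B\cap\Gamma$, and $D_{B\cap\Gamma}$ vanishes on $Z_\Gamma$.
\item If $B$ meets $\Gamma^\circ$, then $B\cap\Gamma$ is nondefective.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $X_B\to X_A$ is a finite surjective morphism. Hence the restriction of $R_B$ has the same zeros as $R_A$, and (1) follows by comparing degrees. A nodal $f\in\C^{A\cap\Gamma}$ has finitely many singular points, and at least one, in the open orbit of $X_{B\cap\Gamma}$. This gives (2).

For (3), we may assume that $\Gamma$ is not a vertex. Write $b\in B\cap\Gamma^\circ$ as a convex combination $\sum\lambda_\alpha\alpha$ of the other points of $B\cap\Gamma$, with all $\lambda_\alpha>0$. Then $\sum\lambda_\alpha z^{\alpha-b}-1$ is singular at the identity of the open orbit, with positive definite Hessian.
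\end{proof}

\section{Fundamental Groups}\label{sec:groups}

We begin with a form of the classical Zariski--van Kampen argument; compare \cite[\S2]{Bes01} and \cite[\S3]{FM20}.

\begin{lemma}\label{lem:zariski}
Let $\Delta\subset\C$ be a closed disc, let $S\subset\C^m$ be open and connected, and let $P(u,s)$ be a polynomial without zeros on $\partial\Delta\times S$. Put $X=(\Delta\times S)\setminus\{P=0\}$, and let $X_s$ be its fiber over $s$. For all $s\in S$ outside an algebraic hypersurface, the sequence
\[
\pi_1(X_s)\to\pi_1(X)\to\pi_1(S)\to1
\]
is exact.
\end{lemma}

\begin{proof}
Factors of $P$ that do not depend on $u$ have no zeros over $S$. Remove them, as well as repeated factors. Over the set $S'\subset S$ where the resultant of $P$ and $\partial P/\partial u$ is nonzero, $X$ restricts to a fiber bundle $X'$. Fix $u_0\in\partial\Delta$. The section $\iota(s)=(u_0,s)$ is defined over all of $S$, so $\pi_1(X)\to\pi_1(S)$ is onto. Since $\pi_1(X')\to\pi_1(X)$ is onto, each element of $\pi_1(X)$ has the form $\gamma_1\cdot\iota(\gamma_2)$, with $\gamma_1$ a loop in $X_s$ and $\gamma_2$ a loop in $S'$. If its image in $\pi_1(S)$ is trivial, then $\gamma_2$ contracts in $S$, and $\iota(\gamma_2)$ contracts in $X$.
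\end{proof}

For the rest of this section, fix $A\subset B$ with the same Newton polytope.

\begin{definition}
A loop in $U_B$ based at $x\in U_A$ is \emph{compressible} if its class lies in the image of $\pi_1(U_A,x)$. A set $W\subset\C^B$ is \emph{compressible} if all loops in $W\cap U_B$ based in $W\cap U_A$ are compressible. A point of $\C^A$ is \emph{good} if it has a compressible neighborhood in $\C^B$.
\end{definition}

The homotopy that compresses a loop is allowed to leave $W$. Moving the base point along a path in $U_A$ preserves compressibility. So if $W\cap U_A$ is path connected, it suffices to test one base point. All points of $U_A$ are good. Since $U_A$ and $U_B$ are invariant under scaling, $\eta$ is surjective if and only if the origin is good.

\begin{proposition}\label{prop:discs}
Let $\Delta\subset\C$ be a closed disc, let $S\subset\C^m$ be open and convex, let $s_0\in S$, and let $\Psi\colon\C\times\C^m\to\C^B$ be a polynomial map. Assume that
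\begin{enumerate}
\item $\Psi(\partial\Delta\times S)\subset U_B$ and $\Psi(\Delta\times\{s_0\})\subset\C^A$, and
\item for each $u\in\Delta$, either $\Psi(u,s_0)$ is good, or $\Psi^{-1}(V_B)$ coincides with $\{u\}\times\C^m$ near $(u,s_0)$.
\end{enumerate}
Put $X=(\Delta\times S)\setminus\Psi^{-1}(V_B)$. Then $\Psi$ sends every loop in $X$ based in $X_{s_0}$ to a compressible loop.
\end{proposition}

\begin{proof}
There are finitely many $u_j\in\Delta$ with $\Psi(u_j,s_0)\in V_B$, and they are interior to $\Delta$. Choose small disjoint closed discs $\Delta_j$ around them, and let $\Delta'$ be the complement of their interiors in $\Delta$. Then choose a small ball $S'$ around $s_0$ with $\Delta'\times S'\subset X$.

If these choices are small enough, then loops in $X\cap(\Delta_j\times S')$ based in $X_{s_0}$ have compressible images. In the first case of (2), this is the definition of a good point. In the second case, this set is $(\Delta_j\setminus\{u_j\})\times S'$, which retracts into $X_{s_0}$.

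The set $\Delta'\times S'$ also retracts into $X_{s_0}$, and $\Psi(X_{s_0})\subset U_A$. By van Kampen's theorem, the claim holds for all loops in $X\cap(\Delta\times S')$. These loops generate $\pi_1(X)$, by Lemma~\ref{lem:zariski} applied to a general fiber over $S'$.
\end{proof}

\begin{corollary}\label{cor:codim2}
Let $y\in\C^A$, and let $Y\subset\C^A$ be algebraic of codimension at least two. If all points of\/ $\C^A\setminus Y$ near $y$ are good, then $y$ is good.
\end{corollary}

\begin{proof}
Take $v\in U_A$, and put $\Psi(u,s)=s+uv$ for $s\in\C^B$. The polynomial $E_B(y+uv)$ has leading coefficient $E_B(v)\ne0$. Hence $\Psi(\partial\Delta\times S)\subset U_B$ for a small disc $\Delta$ around $0$ and a small ball $S$ around $y$. Choose $s_0\in S\cap U_A$ outside $Y+\C v$. Then all points of $\Psi(\Delta\times\{s_0\})$ are good. By Proposition~\ref{prop:discs}, the set $S=\Psi(\{0\}\times S)$ is compressible.
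\end{proof}

Fix an algebraic Whitney stratification of $\C^B$ in which $V_B$, $\C^A$ and each $Z_\Gamma$ are unions of strata. Let $Z_\Gamma^\circ$ be the stratum that is dense in $Z_\Gamma$. It is Zariski open in $Z_\Gamma$, and hence connected.

\begin{lemma}\label{lem:slice}
Let $\Pi\subset\C^B$ be an affine subspace of dimension complementary to $Z_\Gamma$ that meets $Z_\Gamma^\circ$ transversally at $y$. If a neighborhood of $y$ in $\Pi$ is compressible, then every point of $Z_\Gamma^\circ$ is good.
\end{lemma}

\begin{proof}
We use the local triviality of Whitney stratifications \cite[Part~I, \S1.4]{GM88}. Each point of $Z_\Gamma^\circ$ has a neighborhood $W$ that is homeomorphic, compatibly with the strata, to $W_1\times W_2$. Here $W_1$ is a ball in $Z_\Gamma^\circ$, and $W_2$ is a small normal slice, which is an open cone and can be taken in any prescribed transversal.

The set $W\cap U_A$ is connected, and $W\cap U_B$ deformation retracts onto $W_2\cap U_B$. Moreover, each point of $W_1$ has arbitrarily small neighborhoods $W'$ for which $W'\cap U_B\subset W\cap U_B$ is a homotopy equivalence. Hence, for any given point of $W_1$, the following are equivalent: that point is good; $W$ is compressible; $W_2$ is compressible. It follows that $y$ is good, and that being good is a locally constant condition on $Z_\Gamma^\circ$.
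\end{proof}

We call a nondefective face $\Gamma$ \emph{good} if the points of $Z_\Gamma^\circ$ are good. By Corollary~\ref{cor:codim2},
\begin{equation}\label{eq:good}
y\in\C^A\text{ is good if every }\Gamma\text{ with }y\in Z_\Gamma\text{ is good.}
\end{equation}
In particular, $\eta$ is surjective if all nondefective faces are good.

\section{Saturations}\label{sec:sat}

The main step is an estimate for polynomials that are close to being supported on a face. Let $\Gamma\neq N$ be a nondefective face, let $a\in A\cap\Gamma$, and let $f\in\nabla_{A\cap\Gamma}$ be nodal, with singular point $p$. Put
\[
M(z)=\|z\|_{A\cap\Gamma}\qquad\text{and}\qquad M'(z)=\|z\|_{A\setminus\Gamma}.
\]
For $0<c<1$, we say that $(\eps,\delta)\in\C^*\times\R_{>0}$ is \emph{$c$-admissible} if $|\eps|\le c$ and $\delta\le c$, and if either $|\eps|\le c\delta$ or $\delta\le c|\eps|$.

\begin{lemma}\label{lem:estimate}
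There is a dense Zariski open set $\Omega_A\subset\C^{A\setminus\Gamma}$ with the following property. If $G\subset\Omega_A$ is compact and $c>0$ is small enough, then
\[
\|\theta(f+\eps z^a+\delta g)(z)\|\ \ge\ c\,\max\big(|\eps|M(z),\ \delta M'(z)\big)
\]
for all $z\in T$, all $g\in G$, and all $c$-admissible $(\eps,\delta)$.
\end{lemma}

\begin{proof}
Let $\pi\colon T\to O_\Gamma$ be the natural map. Consider the following finite list of smooth subvarieties of $T$: the torus $T$ itself, the fiber $Y_p=\pi^{-1}(p)$, and the sets
\[
Y_\sigma=\{f_\sigma=0,\ \theta f_\sigma\ne0\},\qquad\sigma\subset A\cap\Gamma.
\]
Monomials have no zeros on $T$. So, by Bertini's theorem, there is a dense Zariski open set $\Omega_A$ of polynomials $g$ such that
\begin{equation}\label{eq:bertini}
0\text{ is a regular value of }g_\tau|_Y
\end{equation}
for each nonempty $\tau\subset A\setminus\Gamma$ and each $Y$ in the list.

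If the inequality holds for some $c$, then it holds for all smaller $c$. Suppose that it fails for every $c$. Both sides are homogeneous of degree one in $z_0$. We thus obtain a sequence of tuples $(z,\tilde g,\eps,\delta)$, whose index we suppress, with $\tilde g\to g\in G$, with $\eps,\delta\to0$, with $|\eps|/\delta$ tending to $0$ or to $\infty$, and with
\begin{equation}\label{eq:limit}
\max(|\eps|M,\delta M')=1,\qquad\theta f(z)+\eps z^a\,a+\delta\,\theta\tilde g(z)\to0.
\end{equation}
In particular, $\theta f(z)$ is bounded. After passing to a subsequence, we have
\[
\pi(z)\to p'\in X_{A\cap\Gamma},\qquad\eps z^a\to e,\qquad\delta z^\alpha\to\xi_\alpha\quad(\alpha\in A\setminus\Gamma).
\]
Let $\tau$ be the set of $\alpha\in A\setminus\Gamma$ with $\xi_\alpha\ne0$.

\smallskip
\emph{Case 1: $p'\ne p$.} Since $f$ is nodal, $\|\theta f(z)\|/M(z)$ has a positive limit, so $M(z)$ is bounded. Hence $|\eps|M\to0$, and $\tau\neq\emptyset$. We may assume that $z^\alpha\to\xi_\alpha$ for $\alpha\in A\cap\Gamma$. Let $\sigma$ be the set, possibly empty, of these $\alpha$ with $\xi_\alpha\ne0$.

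The linear forms $\alpha\mapsto\log|z^\alpha|/\log(1/\delta)$ tend to $0$ on $\sigma$ and to $1$ on $\tau$. The restrictions of linear forms to $\sigma\cup\tau$ form a closed set. So some real linear form $\ell$ equals $0$ on $\sigma$ and $1$ on $\tau$. Then $\delta^{\ell(\alpha)}z^\alpha\to\xi_\alpha$ for all $\alpha\in\sigma\cup\tau$. The image of $T$ in $(\C^*)^{\sigma\cup\tau}$ is closed, so there is $w\in T$ with $w^\alpha=\xi_\alpha$ on $\sigma\cup\tau$. Now \eqref{eq:limit} gives
\[
\theta f_\sigma(w)+\theta g_\tau(w)=0.
\]
Applying $\ell$, and then $h$, we find that $g_\tau(w)=0$ and $f_\sigma(w)=0$. This contradicts \eqref{eq:bertini}, for $Y=T$ if $\theta f_\sigma(w)=0$, and for $Y=Y_\sigma$ otherwise.

\smallskip
\emph{Case 2: $p'=p$.} In this case the ratios $|z^\alpha/z^a|$, for $\alpha\in A\cap\Gamma$, are bounded away from $0$ and $\infty$. The function $\phi=f/z^a$ on $O_\Gamma$ has a nondegenerate critical point at $p$, with critical value $0$. Hence $|\phi|\le\mathrm{const}\cdot\|\theta\phi\|^2$ near $p$. Since $\theta f=z^a(\theta\phi+\phi\,a)$ is bounded and $\theta\phi\to0$, it follows that $f(z)\to0$. Put
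\[
v=\lim\delta\,\theta\tilde g(z)=\sum_{\alpha\in\tau}g_\alpha\xi_\alpha\,\alpha,
\]
where the $g_\alpha$ are the coefficients of $g$. By \eqref{eq:limit}, we have $v\in\Gamma_\C$ and $h(v)=-e$.

Suppose that $e\ne0$. The linear forms
\[
\alpha\mapsto\frac{h(\alpha)\log|\eps|+\log|z^\alpha|}{\log(|\eps|/\delta)}
\]
then tend to $0$ on $A\cap\Gamma$ and to $1$ on $\tau$, because the denominator tends to $\pm\infty$. So some linear form $\ell$ vanishes on $\Gamma_\C$ and equals $1$ on $\tau$. This gives $h(v)=\ell(v)=0$, a contradiction.

Hence $e=0$. It follows that $|\eps|M\to0$, that $\tau\ne\emptyset$, and that $v\in\Gamma_\C\cap\ker h$. Since $\pi$ is a surjective homomorphism of tori, we can write $z=z'z''$ with $z'\in Y_p$ and $z''\to1$. The set $Y_p$ is a coset of an algebraic subgroup, so its image in $(\C^*)^\tau$ is closed. It is also invariant under scaling of $z_0$. Therefore there is $w\in Y_p$ with $w^\alpha=\xi_\alpha$ on $\tau$, and $\theta g_\tau(w)=v$. In logarithmic coordinates, the conormal space of $Y_p$ is $\Gamma_\C\cap\ker h$. So $w$ is a critical point of $g_\tau|_{Y_p}$, with critical value $h(v)=0$. This contradicts \eqref{eq:bertini}.
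\end{proof}

From now on, and until the proof of Theorem~\ref{thm:pi1}, we assume that
\[
B=A\cup\{b\},\qquad b\in A^s\setminus A.
\]
Let $\Phi$ be the face with $b\in\Phi^\circ$, so that $b\in\Z_{A\cap\Phi}$. For a face $\Gamma$, let $\Lambda(\Gamma)\subset[0,1]$ be the interval of all sums $\sum_{\alpha\in A\cap\Gamma}\lambda_\alpha$, where $b=\sum_{\alpha\in A}\lambda_\alpha\alpha$ ranges over the expressions of $b$ as a convex combination. The next lemma is a form of the familiar fact that Cayley polytopes have no interior lattice points.

\begin{lemma}\label{lem:weights}
Assume that $b\notin\Gamma$. If\/ $\Gamma\cap\Phi=\emptyset$, then $\Lambda(\Gamma)=\{0\}$. Otherwise $\Lambda(\Gamma)$ has positive length.
\end{lemma}

\begin{proof}
Every convex combination that represents $b$ is supported on $\Phi$, which gives the first claim. For the second, write
\[
b=\sum_{\alpha\in A\cap\Phi}\lambda_\alpha\alpha=\sum_{\alpha\in A\cap\Phi}k_\alpha\alpha,
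\]
with all $\lambda_\alpha>0$ and all $k_\alpha\in\Z$. The set $A\cap\Phi$ has points both in $\Gamma$ and outside $\Gamma$. So the sum of the $\lambda_\alpha$ over $\Gamma$ lies strictly between $0$ and $1$, whereas the sum of the $k_\alpha$ over $\Gamma$ is an integer. For small $s$, the coefficients $(1-s)\lambda_\alpha+sk_\alpha$ give convex combinations, and their sum over $\Gamma$ is not constant in $s$.
\end{proof}

We first treat the faces that contain $b$, by the comparison of multiplicities used in \cite[Prop.~4.3]{FM20}.

\begin{proposition}\label{prop:containing}
Every nondefective face $\Gamma$ that contains $b$ is good.
\end{proposition}

\begin{proof}
We have $b\in\Z_{A\cap\Phi}\subset\Z_{A\cap\Gamma}$. So adding $b$ changes neither the lattices nor the semigroup that define $m(A,\Gamma)$, and $m(B,\Gamma)=m(A,\Gamma)$. By Lemma~\ref{lem:restrict}(1), the polynomial $E_B|_{\C^A}$ vanishes along $Z_\Gamma$ to exactly this order. By Lemma~\ref{lem:restrict}(2), the factor $D_{B\cap\Gamma}^{m(B,\Gamma)}$ already vanishes to at least this order. Hence $D_{B\cap\Gamma}|_{\C^A}$ has a simple zero along $Z_\Gamma$, and no other factor of $E_B$ vanishes identically on $Z_\Gamma$.

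At a general point of $Z_\Gamma$, the hypersurface $V_B$ is therefore smooth and transverse to $\C^A$. The local fundamental group of $U_B$ there is generated by a loop in $U_A$, and Lemma~\ref{lem:slice} applies.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\Gamma$ be a nondefective face with $b\notin\Gamma$. If all nondefective faces that strictly contain $\Gamma$ are good, then $\Gamma$ is good.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of a normal slice.} Let $\Gamma'$ be a nondefective face that does not contain $\Gamma$. Let $D^0_{\Gamma'}$ be the part of $D_{A\cap\Gamma'}$ of lowest degree in the variables $y_\alpha$ with $\alpha\notin\Gamma$. It omits some variable indexed by $A\cap\Gamma$. By \eqref{eq:allvars}, it does not vanish identically on $Z_\Gamma$.

Fix $a\in A\cap\Gamma$. Since $B\cap\Gamma=A\cap\Gamma$, Lemma~\ref{lem:estimate} applies to both $A$ and $B$. Choose a general nodal $f\in\nabla_{A\cap\Gamma}$, and then a general $g\in\C^{A\setminus\Gamma}$. In this way we arrange that $f+g\in Z_\Gamma^\circ$, that no $D^0_{\Gamma'}$ vanishes at $f+g$, that $g\in\Omega_A$, and that $g+tz^b\in\Omega_B$ for all but finitely many $t$. Fix $C>0$ such that $g+tz^b\in\Omega_B$ whenever $|t|=C$. For $\delta>0$, put
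\[
F(\eps,t)=f+\eps z^a+\delta g+tz^b .
\]
Let $c>0$ be small, and put $c_1=c/(2\|b\|)$. We claim the following.
\begin{enumerate}
\item[(i)] $F(\eps,t)\in U_B$ if $(\eps,\delta)$ is $c$-admissible and $|t|\le c_1|\eps|^\lambda\delta^{1-\lambda}$ for some $\lambda\in\Lambda(\Gamma)$.
\item[(ii)] $F(\eps,t)\in U_B$ if $(\eps,\delta)$ is $c$-admissible and $|t|=C\delta$.
\item[(iii)] $F(\eps,0)$ is good if $0<|\eps|\le c$ and $\delta\le c$.
\end{enumerate}

In (i) we have $|z^b|\le M^\lambda(M')^{1-\lambda}$, and so
\[
\|\theta(tz^b)\|\le\tfrac c2\,(|\eps|M)^\lambda(\delta M')^{1-\lambda}\le\tfrac c2\max(|\eps|M,\delta M').
\]
Lemma~\ref{lem:estimate}, for $A$ and $G=\{g\}$, now gives $\|\theta F\|\ge\frac c2\min(|\eps|,\delta)\,\|z\|_B$. So (i) follows from \eqref{eq:criterion}. Claim (ii) follows from \eqref{eq:criterion} and Lemma~\ref{lem:estimate}, for $B$ and $G=\{g+tz^b:|t|=C\}$.

For (iii), let $\Gamma'\not\supset\Gamma$ be nondefective. Then $D_{A\cap\Gamma'}(F(\eps,0))$ is a power of $\delta$ times a polynomial in $(\eps,\delta)$ whose constant term is $D^0_{\Gamma'}(f+g)\ne0$. Also, $D_{A\cap\Gamma}(f+\eps z^a)$ has a simple zero at $\eps=0$, because $f$ is nodal. So, for small $c$, the point $F(\eps,0)$ can lie on $Z_{\Gamma'}$ only if $\Gamma'$ strictly contains $\Gamma$. By the hypothesis and \eqref{eq:good}, it is good.

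Fix such a $c$. We take $\delta\le c^2$ with $f+\delta g\in Z_\Gamma^\circ$; the latter condition excludes only finitely many values. One further upper bound on $\delta$ is imposed in Step~2. The plane parametrized by $F$ meets $Z_\Gamma^\circ$ transversally at $F(0,0)$. By Lemma~\ref{lem:slice}, it suffices to find a compressible neighborhood of $F(0,0)$ in this plane. Note that $F(0,t)\in V_B$ for all $t$, since $D_{B\cap\Gamma}(f)=0$.

Suppose that $\Gamma\cap\Phi=\emptyset$, and consider the bidisc $|\eps|<c\delta$, $|t|<c_1\delta$. By (i) with $\lambda=0$, it meets $V_B$ exactly in $\eps=0$. The complement retracts onto its part with $t=0$, so the bidisc is compressible. We may therefore assume that $\Gamma\cap\Phi\ne\emptyset$.

\smallskip
\emph{Step 2: a weighted family of discs.} By Lemma~\ref{lem:weights}, there are $\lambda<\lambda'$ in $\Lambda(\Gamma)$ with $\lambda=r/q$ for positive integers $r$ and $q$. Put
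\[
\Psi(u,s)=F(u^q,u^rs),\qquad\Delta=\{|u|^q\le c\},\qquad S=\{|s|<R\},
\]
where $R=c_1c^{\lambda'-\lambda}\delta^{1-\lambda'}$. We check the hypotheses of Proposition~\ref{prop:discs}, with $s_0=0$.

On $\partial\Delta\times S$ we have $|\eps|=c$, so $(\eps,\delta)$ is $c$-admissible, and $|t|<c^\lambda R=c_1|\eps|^{\lambda'}\delta^{1-\lambda'}$. By (i) for $\lambda'$, this set is mapped into $U_B$. The points $\Psi(u,0)$ lie in $\C^A$, and by (iii) they are good for $u\in\Delta\setminus\{0\}$. Finally, by (i) for $\lambda$, we have $\Psi(u,s)\in U_B$ when $0<|u|^q\le c\delta$ and $|s|\le c_1\delta^{1-\lambda}$. So $\Psi^{-1}(V_B)$ equals $\{u=0\}$ near the origin. Thus Proposition~\ref{prop:discs} applies.

Let $c\delta/2<|\eps_1|<c\delta$, and choose $u_1$ with $u_1^q=\eps_1$. Then $\Psi$ maps $\{u_1\}\times S$ homeomorphically onto the disc of all $F(\eps_1,t)$ with $|t|<|\eps_1|^\lambda R$. So this disc is compressible. Its radius satisfies
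\[
|\eps_1|^\lambda R>2^{-\lambda}c_1c^{\lambda'}\,\delta^{\,1-(\lambda'-\lambda)}.
\]
Since $\lambda'>\lambda$, the right-hand side exceeds $C\delta$ once $\delta$ is small enough. We fix such a $\delta$.

\smallskip
\emph{Step 3: conclusion.} Let $W=\{F(\eps,t):|\eps|<c\delta,\ |t|\le C\delta\}$. The set $W\cap U_B$ projects to the punctured disc $0<|\eps|<c\delta$. By (ii), Lemma~\ref{lem:zariski} applies to this projection. By (i), the section $t=0$ lies in $U_A$, and it equals $W\cap U_A$. Hence $\pi_1(W\cap U_B)$ is generated by a loop in $U_A$ together with the loops in the fiber over a general $\eps_1$. We may take $|\eps_1|>c\delta/2$, and then these loops are compressible by Step~2. So $W$ is compressible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
(1)$\Rightarrow$(2). Adding points of $A^s$ to $A$ does not change $A^s$. So we can add one point at a time, and assume that $B=A\cup\{b\}$. By Propositions~\ref{prop:containing} and~\ref{prop:main}, and descending induction on the dimension, all nondefective faces are good. By \eqref{eq:good} the origin is good, so $\eta$ is surjective.

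(2)$\Rightarrow$(3) follows by abelianization.

(3)$\Rightarrow$(1). The group $H_1(U_A,\Z)$ is free on the meridians $\mu_\Gamma$ of the faces with $A\cap\Gamma$ nondefective, and similarly for $B$. The image of $\mu_\Gamma$ is $\sum_{\Gamma'}o(\Gamma,\Gamma')\mu_{\Gamma'}$, where $o(\Gamma,\Gamma')$ is the order of vanishing of $D_{B\cap\Gamma'}|_{\C^A}$ along $Z_\Gamma$. By \eqref{eq:allvars}, this order is zero unless $\Gamma\subset\Gamma'$. Lemma~\ref{lem:restrict}(1), applied to the face $\Gamma$, then gives
\[
o(\Gamma,\Gamma)=[\Z_{B\cap\Gamma}:\Z_{A\cap\Gamma}].
\]
By Lemma~\ref{lem:restrict}(2), the index set of the first basis is contained in that of the second. Surjectivity forces the two index sets to be equal, and the square triangular matrix $o$ to have ones on its diagonal. Thus $\Z_{A\cap\Gamma}=\Z_{B\cap\Gamma}$ whenever $B\cap\Gamma$ is nondefective. By Lemma~\ref{lem:restrict}(3), this applies to the face whose relative interior contains any given $b\in B$. Hence $b\in A^s$.
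\end{proof}

\section{Monodromy}\label{sec:mon}

In this section $\Z_A=\Z^{1+n}$. The system $H_A(\beta)$ is the left ideal in the Weyl algebra $\mathcal D$ of $\C^A$ generated by the operators
\[
\partial^u-\partial^v\quad\Big(u,v\in\N^A,\ \sum u_\alpha\alpha=\sum v_\alpha\alpha\Big)
\qquad\text{and}\qquad
\sum_\alpha\alpha_i\,y_\alpha\partial_\alpha-\beta_i\quad(0\le i\le n).
\]
The parameter $\beta$ is \emph{resonant} if it lies in $\Z_A+\Gamma_\C$ for some face $\Gamma\ne N$, where the empty face is allowed. For nonresonant $\beta$, the monodromy representation is irreducible; see \cite[Thm.~2.11]{GKZ90} and \cite[Thm.~5.1]{SW12}.

We use the Euler--Koszul description of these systems \cite{MMW05}. Let $\overline K$ be the set of lattice points in the cone over $N$. Let $K\subset\overline K$ be nonempty and stable under addition of $A$, and let $\C[K]$ be the span of the monomials $z^\kappa$ with $\kappa\in K$. On $\cO_{U_A}\otimes\C[K]$, with $f=\sum y_\alpha z^\alpha$ the universal polynomial, consider the operators
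\[
L_i=z_i\frac{\partial}{\partial z_i}+\theta_if-\beta_i\qquad(0\le i\le n).
\]
They commute with each other and with the flat connection given by the operators $\partial_\alpha+z^\alpha$. Let $\cM_A(K,\beta)$ be the quotient by the sum of the images of the $L_i$.

Grade $\C[K]$ by $h$. It is a finitely generated $\C[\N_A]$-module, and for $f\in U_A$ the $\theta_if$ form a system of parameters of $\C[\N_A]$. Since $\theta_if$ is the leading part of $L_i$, the sheaf $\cM_A(K,\beta)$ is coherent. Hence it is a flat vector bundle on $U_A$.

Sending $\partial^u$ to $z^{\sum u_\alpha\alpha}$ identifies $\mathcal D/H_A(\beta)$ over $U_A$ with $\cM_A(\N_A,\beta)$. The solutions of $H_A(\beta)$ are the flat sections of the dual bundle. The case $K=\overline K$ is the better behaved system of Borisov and Horja \cite{BH13}. If $A\subset B$ have the same Newton polytope and $K$ is stable under $B$, then by construction
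\begin{equation}\label{eq:pullback}
\cM_B(K,\beta)|_{U_A}=\cM_A(K,\beta).
\end{equation}

The next two lemmas are known, and we include the short proofs. The first is a case of \cite[Prop.~5.3]{MMW05}. See \cite{FW11} and \cite[Thm.~5.4]{FM20} for related restriction theorems.

\begin{lemma}\label{lem:quasi}
Let $K\subset K'$ be as above. The Zariski closure of $K'\setminus K$ is a finite union of affine subspaces consisting of resonant parameters. For $\beta$ outside it, $\cM_A(K,\beta)\to\cM_A(K',\beta)$ is an isomorphism.
\end{lemma}

\begin{proof}
The module $Q=\C[K']/\C[K]$ is a finitely generated $\Z^{1+n}$-graded torsion module over $\C[\N_A]$. So it has a finite graded filtration with quotients $z^\kappa\C[\N_{A\cap\Gamma}]$, where $\Gamma\ne N$ is a face or is empty. The Zariski closure of $K'\setminus K$ is the union of the corresponding spaces $\kappa+\Gamma_\C$.

If $\beta\notin\kappa+\Gamma_\C$, choose a linear form $\ell$ that vanishes on $\Gamma_\C$ and has $\ell(\kappa-\beta)\ne0$. Then $\sum\ell_iL_i$ acts on the corresponding quotient as the nonzero scalar $\ell(\kappa-\beta)$. Hence the Koszul complex of $L_0,\dots,L_n$ is exact on each quotient, and therefore on $\cO_{U_A}\otimes Q$. The long exact homology sequence gives the claim.
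\end{proof}

\begin{lemma}\label{lem:family}
Let $f\in U_A$. Any monomial basis $e_1,\dots,e_r$ of\/ $\C[\overline K]/(\theta_0f,\dots,\theta_nf)$ is a frame of $\cM_A(\overline K,\beta)$ near $f$, for all $\beta$. The monodromy matrices in this frame are entire functions of $\beta$.
\end{lemma}

\begin{proof}
The ring $\C[\overline K]$ is Cohen--Macaulay \cite{Hoc72}. So it is free over $\C[\theta_0f,\dots,\theta_nf]$ with basis $e_1,\dots,e_r$, and this remains true for nearby $f$. By induction on the degree, the elements $L_0^{k_0}\cdots L_n^{k_n}e_j$ form a basis of $\cO[\beta]\otimes\C[\overline K]$ over $\cO[\beta]$ near $f$. Thus the $e_j$ form a frame, and the connection matrices and the transition matrices between such frames are polynomial in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
By Lemma~\ref{lem:quasi} and \eqref{eq:pullback}, the natural map
\[
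\cM_A(\N_A,\beta)\to\cM_B(\N_B,\beta)|_{U_A}
\]
is an isomorphism of flat bundles. It sends $1$ to $1$, so its dual is restriction of solutions. Hence the monodromy representation of $H_A(\beta)$ is that of $H_B(\beta)$ composed with $\eta$. Part (1) now follows from Theorem~\ref{thm:pi1}.

For (2), let $\rho_\beta$ be the monodromy representation of $\cM_B(\overline K,\beta)$. For nonresonant $\beta$, Lemma~\ref{lem:quasi} shows that the two monodromy groups are equal if and only if $\rho_\beta$ and $\rho_\beta\circ\eta$ have the same image. Suppose that the set of such $\beta$ is not contained in a countable union of proper analytic subsets.

Fix $\gamma\in\pi_1(U_B)$. For each of the countably many $\gamma'\in\pi_1(U_A)$, the equation $\rho_\beta(\gamma)=\rho_\beta(\eta(\gamma'))$ defines an analytic set of parameters, by Lemma~\ref{lem:family}. One of these sets must be all of $\C^{1+n}$. Therefore $\rho_\beta$ and $\rho_\beta\circ\eta$ have the same image for \emph{every} $\beta$. In particular, every irreducible flat quotient of $\cM_B(\overline K,\beta)$ remains irreducible on $U_A$. We construct a quotient for which this fails.

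Since $B\not\subset A^s$, there is a face $\Gamma$ with $\Z_{A\cap\Gamma}\ne\Z_{B\cap\Gamma}$. Choose $\beta\in\Gamma_\C$ that is nonresonant for $B\cap\Gamma$, and put $K_\Gamma=\overline K\cap\Z_{B\cap\Gamma}$. Because $\Gamma$ is a face, the monomials outside $K_\Gamma$ span a $\C[\N_B]$-submodule of $\C[\overline K]$. Dividing by it exhibits the pullback $\mathcal N$ of $\cM_{B\cap\Gamma}(K_\Gamma,\beta)$ to $U_B$ as a flat quotient of $\cM_B(\overline K,\beta)$.

By Lemma~\ref{lem:quasi}, the bundle $\cM_{B\cap\Gamma}(K_\Gamma,\beta)$ is that of the nonresonant system $H_{B\cap\Gamma}(\beta)$, so it is irreducible. Since $U_B$ is Zariski open in $U_{B\cap\Gamma}\times\C^{B\setminus\Gamma}$, the map $\pi_1(U_B)\to\pi_1(U_{B\cap\Gamma})$ is onto. Hence $\mathcal N$ is irreducible.

Over $U_A$, however, the operators $L_i$ and the connection preserve the decomposition of $\C[K_\Gamma]$ by the cosets of $\Z_{A\cap\Gamma}$ in $\Z_{B\cap\Gamma}$. Each coset meets $K_\Gamma$, and a monomial of least degree in the coset is nonzero modulo the $\theta_if_{A\cap\Gamma}$. By Lemma~\ref{lem:family}, applied to $B\cap\Gamma$, each coset gives a nonzero summand of $\mathcal N|_{U_A}$. There are at least two cosets, so $\mathcal N|_{U_A}$ is reducible. This is a contradiction.
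\end{proof}

\section{Monomial Linear Systems}\label{sec:systems}

If one is interested only in the discriminant $\nabla_B$, then the lattices of the proper faces play no role, provided that the larger collection has an interior point. The smaller collection need not have one.

\begin{corollary}\label{cor:disc}
Let $A\subset B$ have the same Newton polytope $N$, of positive dimension, and assume that $\Z_A=\Z_B$. If $B$ contains an interior point of $N$, then the image of $\eta$ contains every meridian of\/ $\nabla_B$. In particular,
\[
\pi_1(U_A)\to\pi_1(\C^B\setminus\nabla_B)
\]
is surjective.
\end{corollary}

\begin{proof}
Let $b\in B$ be interior. Then $b\in A^s$, so by Theorem~\ref{thm:pi1} we may assume that $b\in A$. We can now use the pencil of \cite{FM20}. The Newton polytope of a principal determinant is the secondary polytope \cite[Ch.~10, Thm.~1.4]{GKZ94}. Hence $E_A$ and $E_B$ have the same degree $d$ in $y_b$, namely the lattice volume of $N$. In \eqref{eq:factor}, only the factor of the face $N$ involves $y_b$, and it is irreducible and has exponent one.

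So a general line $L\subset\C^A$ parallel to the $y_b$-axis meets $V_B$ in $d$ distinct points, and these are simple zeros of $D_B$. Over the Zariski open set where $E_B$ has $d$ distinct roots in $y_b$, the projection $U_B\to\C^{B\setminus\{b\}}$ is a fiber bundle, and $L\cap U_B$ is one of its fibers. The image of $\pi_1(L\cap U_B)$ in $\pi_1(U_B)$ is therefore normal. It contains one meridian of the irreducible hypersurface $\nabla_B$, and hence all of them. Finally, these meridians generate $\pi_1(\C^B\setminus\nabla_B)$.
\end{proof}

\begin{example}
Let $d\ge n+1\ge2$, and let $B$ be the collection of all monomials of degree $d$ in $1+n$ variables. Then $\C^B\setminus\nabla_B$ is the space of equations of smooth hypersurfaces of degree $d$ in $\P^n$. Let $A\subset B$ be any subset that contains the pure powers and generates the same lattice as $B$. By Corollary~\ref{cor:disc}, the smooth hypersurfaces supported on $A$ have the same monodromy as the complete linear system, both on cohomology and in the mapping class group.
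\end{example}

We close by noting that Theorem~\ref{thm:pi1} cannot be upgraded to an isomorphism. That the fundamental groups differ for sparse univariate polynomials was already pointed out in \cite{EL21}.

\begin{example}\label{ex:kernel}
Let $\C^A$ be the space of trinomials $y_0+y_1z+y_3z^3$, so that $\C^{A^s}$ is the space of all cubics. The quotient of $U_A$ by the torus action is a once punctured affine line with one orbifold point of order three. Hence $\pi_1(U_A)$ is a central extension of $\Z*\Z/3$ by $\Z^2$, and its abelian subgroups have rank at most three. On the other hand, $U_{A^s}$ is the product of $\C^*$ and the configuration space of three points in $\C^*$. Rotating the leading coefficient, and moving three roots independently along concentric circles, gives a subgroup $\Z^4$ of $\pi_1(U_{A^s})$. So the surjection $\eta$ is not injective.
\end{example}

\end{document}
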